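\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\oa}{\overline{a}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\MA}{\mathrm{MA}}

\title{Coding with thin clubs: Martin's Axiom and a definable well-ordering of a large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In any model of ZFC, and for any $\kappa=\kappa^{<\kappa}\geq\aleph_2$, a cofinality preserving poset of size $\kappa$ forces $\MA+2^{\aleph_0}=\kappa$ together with a $\Delta^2_1$ well-ordering of the reals. The well-ordering is $\Delta_2$ over $H(\aleph_2)$ without parameters, which is optimal in the presence of large cardinals. When the ground model is $L$, it can be made lightface $\Delta^1_3$. Reals are coded by clubs that have few points in prescribed blocks of a ladder system. We also show that c.c.c.\ posets cannot in general produce these optimal definitions.
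\end{abstract}

\section{Preface}

Large cardinals limit how simple a well-ordering of the reals can be. They exclude projective well-orderings, and Woodin proved that CH together with a measurable Woodin cardinal excludes $\Sigma^2_1$ ones (see \cite{AS2}). Woodin and Solovay showed that CH is essential here. Improving their results, Abraham and Shelah forced the full Martin's Axiom together with a $\Sigma^2_1$ well-ordering, without collapsing cardinals, in two situations.
\begin{enumerate}
\item In \cite{AS1} the continuum is an inaccessible cardinal of the ground model, below which enough of the GCH holds.
\item In \cite{AS2} the continuum is $\aleph_2$, and the ground model satisfies CH and $2^{\aleph_1}=\aleph_2$. Here the well-ordering is definable over $H(\aleph_2)$ without parameters.
\end{enumerate}

Later work went in several directions. From an inaccessible cardinal, Asper\'o \cite{A1} forced a well-ordering of $H(\aleph_2)$ that is $\Sigma_3$ in a predicate for the non-stationary ideal. Asper\'o \cite{A2} and Larson \cite{La} combined parameter-free well-orderings with $\mathrm{PFA}^{++}$ and with Martin's Maximum, respectively. Caicedo and Veli\v{c}kovi\'c \cite{CV} derived from BPFA a well-ordering that is $\Delta_1$ in a subset of $\omega_1$. These forcing axioms all imply $2^{\aleph_0}=\aleph_2$. The forcing of Asper\'o, Holy and L\"ucke \cite{AHL} for $H(\aleph_2)$ allows $2^{\aleph_1}$ to be large, but it assumes and preserves CH. Over $L$, Fischer, Friedman and Zdomskyy \cite{FFZ} answered a question of Harrington \cite{Ha} by obtaining a $\Delta^1_3$ well-ordering with $\MA+2^{\aleph_0}=\aleph_3$; see also Hoffelner \cite{Ho}.

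Three questions about the theorem of \cite{AS2} remain. Which values can the continuum take? Are the assumptions on the ground model needed? How simple can the definition be? We answer all three.

\begin{theorem}\label{main}
Let $\kappa\geq\aleph_2$ satisfy $\kappa^{<\kappa}=\kappa$. Some proper $\aleph_2$-c.c.\ poset of size $\kappa$ (which therefore preserves cofinalities) forces the following.
\begin{enumerate}
\item $\MA+2^{\aleph_0}=\kappa$.
\item The reals have a $\Sigma^{2[\aleph_1]}_2$, and hence $\Delta^2_1$, well-ordering.
\item $H(\aleph_2)$ has a well-ordering which, over $(H(\aleph_2),\in)$, is $\Delta_2$ without parameters and $\Delta_1$ with a parameter.
\end{enumerate}
\end{theorem}

The hypothesis on $\kappa$ is necessary: $\MA+2^{\aleph_0}=\kappa$ implies $\kappa^{<\kappa}=\kappa$, and this passes down to a ground model with the same cardinals. The complexity is also the least possible. L\"ucke, Schindler and Schlicht \cite[Theorem 1.2]{LSS} proved that if there is a Woodin cardinal with a measurable above it, then no well-ordering of the reals is $\Sigma_1$ in the parameter $\omega_1$; and our poset preserves such cardinals above $\kappa$. Over $L$ the same forcing gives more.

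\begin{theorem}\label{thmL}
Assume $V=L$ and let $\kappa\geq\aleph_2$ be regular. In a cofinality preserving extension, $\MA+2^{\aleph_0}=\kappa$ holds and the reals have a lightface $\Delta^1_3$ well-ordering.
\end{theorem}

To our knowledge this was known only for $\kappa\leq\aleph_3$. One might next ask for a c.c.c.\ poset in Theorem \ref{main}. In general there is none.

\begin{theorem}\label{noccc}
Call a c.c.c.\ extension of $V$ \emph{large} if it satisfies $\MA_{\aleph_1}$ and its continuum exceeds $(2^{2^{\aleph_1}})^V$.
\begin{enumerate}
\item No large c.c.c.\ extension has a well-ordering of the reals that is $\Sigma_1$ over $H(\aleph_2)$, even with parameters.
\item $V$ has a c.c.c.\ extension $V'$ such that no large c.c.c.\ extension of $V'$ has a well-ordering of the reals that is $\Sigma_2$ over $H(\aleph_2)$ without parameters.
\end{enumerate}
\end{theorem}

We do not know whether c.c.c.\ forcing always suffices for $\MA+2^{\aleph_0}=\kappa$ with a well-ordering that is merely $\Sigma^2_1$.

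The idea of coding by the guessing properties of ladders, and of adding clubs that spoil some guessing while sparing the rest, comes from \cite{AS2}. We depart from that paper in not making any ladder system definable. Every ladder system codes a set of reals. We arrange that all of them code the pairs of our well-ordering, and that one of them codes nothing else. The well-ordering is then the intersection of the coded sets.

Countable supports would limit the continuum to $\aleph_2$. We therefore add the clubs with finite conditions, following Baumgartner \cite{Bau}, and iterate with side conditions, in the manner of Asper\'o and Mota \cite{AM}. In place of their symmetric systems of models, which need CH, we use countable sets of bounded order type. This device comes from Asper\'o's product of Baumgartner forcings \cite{A3}. The use of rapidly growing finite blocks to keep many tasks independent is familiar from work such as \cite{GS}.

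We recall the second-order classes. A $\Sigma^2_n$ formula has $n$ alternating quantifiers over subsets of $H(\aleph_1)$, the first existential, followed by a first-order formula over $H(\aleph_1)$. It is $\Sigma^{2[\aleph_1]}_n$ when these quantifiers range only over sets of size at most $\aleph_1$. No parameters are allowed.

\begin{theorem}[Solovay; see {\cite[Theorem 1.2]{AS2}}]\label{sol}
Under $\MA+2^{\aleph_0}>\aleph_1$, every $\Sigma^{2[\aleph_1]}_n$ relation is $\Sigma^2_1$.
\end{theorem}

\section{Ladder systems}

Reals are members of $2^\omega$, identified with subsets of $\omega$, and $y\oplus z$ is the real that interleaves $y$ and $z$. The set of non-zero countable limit ordinals is $\Lambda$. A club is a closed unbounded subset of $\omega_1$.

For $m<\omega$ and $\tau\in2^{<\omega}$, let $\#(m,\tau)$ be the integer with binary expansion $1\,0^m\,1\,\tau$. The map $\#$ is one-to-one, and
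\[
2^h\leq\#(m,\tau)<2^{h+1}\quad\text{for }h=m+1+|\tau|.
\]
For a real $x$ put $r(m,x)=\{\#(m,x\rest l)\mid l<\omega\}$.

\begin{definition}
\begin{enumerate}
\item A \emph{ladder system} is a sequence $\omu=\langle\mu_\delta\mid\delta\in\Lambda\rangle$ in which $\mu_\delta:\omega\to\delta$ is strictly increasing and cofinal. We write $[\mu_\delta]$ for its range. For $n\geq1$ the $n$th \emph{block} of $\mu_\delta$ is
\[
B_n(\mu_\delta)=\{\mu_\delta(j)\mid n!\leq j<(n+1)!\}.
\]
It has $n\cdot n!$ elements.
\item A set $X\subseteq\omega_1$ is \emph{$(m,x)$-thin on $\mu_\delta$} if $|X\cap B_n(\mu_\delta)|\leq2\cdot n!$ for every $n\in r(m,x)$.
\item A real $x$ belongs to $\code(\omu)$ if there is a club $C$ such that, for every $\delta\in\Lambda$, there is an $m$ for which $C$ is $(m,x)$-thin on $\mu_\delta$.
\item A ladder system $\oeta$ is \emph{block guessing} if for every club $C$ there is $\delta\in\Lambda$ such that, for infinitely many $h$, $C$ includes all the blocks $B_n(\eta_\delta)$ with $2^h\leq n<2^{h+1}$.
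\end{enumerate}
\end{definition}

\begin{lemma}\label{cohen}
Some c.c.c.\ poset of size $\aleph_1$ adds a block guessing ladder system.
\end{lemma}

\begin{proof}
Take the finite support product, over $\delta\in\Lambda$, of the posets of finite increasing sequences in $\delta$. If $C$ is a ground model club and $\delta$ is a limit point of $C$, any such sequence can be continued inside $C\cap\delta$ for as many steps as we wish. By genericity, $\delta$ is as required for $C$. Every club of the extension includes a ground model club.
\end{proof}

\subsection{The statement $W(\oeta,\preceq)$}

To pass from the reals to $H(\aleph_2)$ we use almost disjoint coding \cite{JS}. Let $\oa=\langle a_\beta\mid\beta<\omega_1\rangle$ consist of pairwise almost disjoint infinite subsets of $\omega$. Under $\MA_{\aleph_1}$ every subset of $\omega_1$ equals $\{\beta\mid z\cap a_\beta\text{ is infinite}\}$ for some real $z$. By G\"odel pairing, view the set coded by $z$ as a binary relation $R_z$ on $\omega_1$. If $R_z$ is well-founded, let $d_{\oa}(z)=\pi(0)$, where $\pi(\beta)=\{\pi(\alpha)\mid\alpha\,R_z\,\beta\}$. Otherwise let $d_{\oa}(z)=\emptyset$.

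The function $d_{\oa}$ is $\Sigma_1$ in $\oa$, is absolute, and ignores finite changes of $z$. Under $\MA_{\aleph_1}$ it maps the reals onto $H(\aleph_2)$.

\begin{definition}
Let $\oeta$ be a ladder system, let $\preceq$ be a relation on the reals, and put $K=\{y\oplus z\mid y\preceq z\}$. Then $W(\oeta,\preceq)$ says the following.
\begin{description}
\item[W1] $\preceq$ is a (reflexive) well-ordering of the reals.
\item[W2] $K\subseteq\code(\omu)$ for every ladder system $\omu$.
\item[W3] $\code(\oeta)\subseteq K$.
\item[W4] The first $\omega_1$ reals form an almost disjoint sequence $\oa$, and on the remaining reals the fibres of $d_{\oa}$ are $\preceq$-intervals.
\end{description}
\end{definition}

Call $\omu$ \emph{faithful} if there are no $y\neq z$ with both $y\oplus z$ and $z\oplus y$ in $\code(\omu)$.

\begin{lemma}\label{faithful}
Assume $W(\oeta,\preceq)$.
\begin{enumerate}
\item $y\prec z$ iff $z\oplus y\notin\code(\omu)$ for some ladder system $\omu$.
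\item $\oeta$ is faithful, and $\code(\omu)=K$ for every faithful $\omu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By W2 and W3, $K=\code(\oeta)=\bigcap_{\omu}\code(\omu)$. This gives item 1 and the faithfulness of $\oeta$. If $z\oplus y\in\code(\omu)\setminus K$, then $y\prec z$, so $y\oplus z\in\code(\omu)$ by W2, and $\omu$ is not faithful.
\end{proof}

\section{The consistency of $W(\oeta,\preceq)$}

This section proves the following.

\begin{theorem}\label{cons}
Let $\kappa=\kappa^{<\kappa}\geq\aleph_2$ and let $\oeta$ be block guessing. Some proper $\aleph_2$-c.c.\ poset of size $\kappa$ forces that $\MA+2^{\aleph_0}=\kappa$ holds and that $W(\oeta,\preceq)$ holds for some $\preceq$.
\end{theorem}

\subsection{Some standard facts}

We write $q\leq p$ when $q$ is the stronger condition. Let $\theta$ be a large regular cardinal and let $N\prec H(\theta)$ be countable with $P\in N$. A condition $q$ is $(N,P)$-generic if, for every dense open $D\in N$, each extension of $q$ in $D$ is compatible with a member of $D\cap N$. If such a $q$ belongs to a generic filter $G$, then $N[G]\prec H(\theta)^{V[G]}$ and $N[G]\cap V=N$. In particular $N\cap\omega_1$ belongs to every club in $N[G]$. The poset is proper if, for club many $N$, every member of $P\cap N$ has an $(N,P)$-generic extension. See \cite{Sh}.

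We need two combinatorial facts. First, $\delta=N\cap\omega_1$ is closed under ordinal addition, so a finite union of sets of ordinals of order type less than $\delta$ has order type less than $\delta$. The second is a case of the free set theorem \cite{Haj}: if $F(\nu)\subseteq\omega_2$ is countable for each $\nu<\omega_2$, there is $I\subseteq\omega_2$ of size $\aleph_2$ with $\nu'\notin F(\nu)$ for all distinct $\nu,\nu'\in I$.

\subsection{The building blocks}

\paragraph{Traces and requirements.}
Fix a ladder system $\omu$ and a real $x$. We describe finite approximations to a club witnessing $x\in\code(\omu)$.

A \emph{trace} is a finite set $t\subseteq\Lambda\times\omega$. Its domain is a finite part of the club. A \emph{requirement} is either a \emph{gap} $(\beta,\gamma]$ with $\beta<\gamma<\omega_1$, or a \emph{label} $\langle\delta,m\rangle$ with $\delta\in\Lambda$ and $m<\omega$. The trace $t$ \emph{obeys} a finite set $w$ of requirements if
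\begin{enumerate}
\item $\dom(t)\cap(\beta,\gamma]=\emptyset$ for every gap $(\beta,\gamma]\in w$;
\item $\dom(t)$ is $(m,x)$-thin on $\mu_\delta$ for every label $\langle\delta,m\rangle\in w$;
\item $j\leq m$ whenever $(\delta,j)\in t$ and $\langle\delta,m\rangle\in w$.
\end{enumerate}
The third clause will prevent a limit of coded reals from being coded by accident.

The \emph{ordinals of} a gap $(\beta,\gamma]$ are $\beta$ and $\gamma$. The only ordinal of a label $\langle\delta,m\rangle$, or of a pair $(\delta,j)$, is $\delta$. We write $t\rest\beta$ and $w\rest\beta$ for the sets of members all of whose ordinals are below $\beta$. Clearly:
\begin{quote}
$(*)$ If $t$ obeys $w$, it still does after adding pairs whose ordinals exceed all the ordinals of $w$.
\end{quote}
Note also that if $t$ obeys $w$ and $\delta\in\dom(t)$, then all the ordinals of $w\setminus(w\rest\delta)$ are at least $\delta$, since no gap of $w$ contains $\delta$.

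\begin{lemma}\label{reflect}
Suppose $t$ obeys $w$ and $\delta\in\dom(t)$. There is $\beta<\delta$ with $t\rest\beta=t\rest\delta$ that has the following property. If $t'$ obeys $w'$, all the ordinals of $t'$ and $w'$ are below $\delta$, and
\begin{equation}\label{copy}
|t'|\leq|t|,\qquad t'\rest\beta=t\rest\delta,\qquad w'\supseteq w\rest\delta,
\end{equation}
then $t\cup t'$ obeys $w\cup w'$.
\end{lemma}

\begin{proof}
Put $n_0=|t|$. Choose $\beta<\delta$ above $\dom(t)\cap\delta$, above $\mu_\delta(n_0!)$, and above the finite set $[\mu_{\delta'}]\cap\delta$ for each label $\langle\delta',m\rangle\in w$ with $\delta'>\delta$.

By $(*)$, $t\cup t'$ obeys $w'$. The remaining requirements have all their ordinals at least $\delta$, so $t'$ can affect only clause 2 for them. The new points lie in $[\beta,\delta)$. They therefore miss $[\mu_{\delta'}]$ for the labels with $\delta'>\delta$, and they miss $B_n(\mu_\delta)$ for $n<n_0$. For $n\geq n_0$ we have $|t\cup t'|\leq2n_0\leq2\cdot n!$.
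\end{proof}

\paragraph{Markers.}
A \emph{marker} is a triple $\mk=(\delta,\varepsilon,e)$ such that $\delta\in\Lambda$, $\delta\leq\varepsilon<\omega_1$, and $e$ is a one-to-one map into $\omega$ whose domain is a subset of $\kappa$ of order type at most $\varepsilon$. We call $\delta$ its \emph{height}, $\varepsilon$ its \emph{bound} and $\dom(e)$ its \emph{domain}. The marker will put $\delta$ into all the clubs that are added at stages in its domain. Let $\mk\rest\alpha=(\delta,\varepsilon,e\rest\alpha)$.

A set $M$ of markers is \emph{separated} if $\delta<\delta'$ implies $\varepsilon<\delta'$ whenever $(\delta,\varepsilon,e),(\delta',\varepsilon',e')\in M$. It \emph{covers} $(\delta,\varepsilon,e)$ if it contains some $(\delta,\varepsilon,e')$ with $e'\supseteq e$.

\subsection{The iteration scheme}

We define posets $P_\alpha$, $\alpha\leq\kappa$, by recursion. At an even stage $\xi$ we choose an infinite $\lambda_\xi<\kappa$ and a $P_\xi$-name for a c.c.c.\ poset $Q_\xi$ with underlying set $\lambda_\xi$. At an odd stage $\xi$ we choose $P_\xi$-names for a ladder system $\omu^\xi$ and a real $x_\xi$; obedience at $\xi$ always refers to these. The choices are specified later.

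For a pair $p=(M_p,f_p)$, consisting of a set of markers and a function, put
\begin{align*}
p\rest\xi&=(\{\mk\rest\xi\mid\mk\in M_p\},\ f_p\rest\xi),\\
t_p(\xi)&=\{(\delta,e(\xi))\mid(\delta,\varepsilon,e)\in M_p,\ \xi\in\dom(e)\}.
\end{align*}

\begin{definition}
$p\in P_\alpha$ iff the following hold.
\begin{description}
\item[P1] $M_p$ is a finite separated set of markers with domains included in $\alpha$.
\item[P2] $\dom(f_p)$ is a finite subset of $\alpha$. The value $f_p(\xi)$ belongs to $\lambda_\xi$ if $\xi$ is even, and is a finite set of requirements if $\xi$ is odd.
\item[P3] For each odd $\xi\in\dom(f_p)$, $p\rest\xi$ is in $P_\xi$ and forces that $t_p(\xi)$ obeys $f_p(\xi)$.
\end{description}
We put $q\leq p$ iff $M_q$ covers every member of $M_p$, $\dom(f_q)\supseteq\dom(f_p)$, and for each $\xi\in\dom(f_p)$ we have $q\rest\xi\Vdash f_q(\xi)\leq_{Q_\xi}f_p(\xi)$ if $\xi$ is even, and $f_q(\xi)\supseteq f_p(\xi)$ if $\xi$ is odd.
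\end{definition}

This is a preorder, and traces grow under extension. For $\sigma\leq\alpha$ we have $P_\sigma\subseteq P_\alpha$, restriction maps $P_\alpha$ to $P_\sigma$ preserving the order, and $p\leq p\rest\sigma$. Since $\kappa$ is regular and $\kappa^{\aleph_0}=\kappa$, we have $P_\kappa=\bigcup_{\alpha<\kappa}P_\alpha$ and $|P_\kappa|=\kappa$.

All our extensions are verified by the following criterion.

\begin{lemma}\label{crit}
Let $F\subseteq P_\alpha$ be finite and let $u$ satisfy P1 and P2. Suppose that for each $p\in F$, $M_u$ covers the members of $M_p$, $\dom(f_u)\supseteq\dom(f_p)$, and $f_u(\xi)\supseteq f_p(\xi)$ for odd $\xi\in\dom(f_p)$. Suppose also that, for each $\xi\in\dom(f_u)$, every common extension in $P_\xi$ of $\{p\rest\xi\mid p\in F\}$ forces:
\begin{itemize}
\item if $\xi$ is even, that $f_u(\xi)\leq f_p(\xi)$ for all $p\in F$ with $\xi\in\dom(f_p)$;
\item if $\xi$ is odd, that $t_u(\xi)$ obeys $f_u(\xi)$.
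\end{itemize}
Then $u\in P_\alpha$ and $u$ extends every member of $F$.
\end{lemma}

\begin{proof}
By induction on $\xi\leq\alpha$, the definitions show that $u\rest\xi$ is in $P_\xi$ and extends $p\rest\xi$ for every $p\in F$.
\end{proof}

\begin{lemma}\label{glue}
Let $p,p'\in P_\alpha$.
\begin{enumerate}
\item Let $\mk$ be a marker with domain included in $\alpha$, whose height exceeds the bounds of the markers of $p$ and the ordinals of the requirements of $p$. Adding $\mk$ to $M_p$ gives an extension of $p$.
\item Let $\sigma\leq\alpha$ and let $s\in P_\sigma$ extend $p\rest\sigma$ and $p'\rest\sigma$. Suppose that $\dom(f_p)\cap\dom(f_{p'})\subseteq\sigma$. Suppose that for each odd $\xi\in\dom(f_p)\setminus\sigma$ the ordinals of $t_{p'}(\xi)$ exceed those of $f_p(\xi)$, and likewise with $p$ and $p'$ exchanged. Then $s,p,p'$ have a common extension $u$ with $f_u=f_s\cup(f_p\cup f_{p'})\rest[\sigma,\alpha)$.
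\item Let $\alpha=\xi+1$ and $\xi\in\dom(f_p)\cap\dom(f_{p'})$. Suppose that some $s\in P_\xi$ extends $p\rest\xi$ and $p'\rest\xi$, and forces that $f_p(\xi)$ and $f_{p'}(\xi)$ are compatible (if $\xi$ is even), or that $t_p(\xi)\cup t_{p'}(\xi)$ obeys $f_p(\xi)\cup f_{p'}(\xi)$ (if $\xi$ is odd). Then $p$ and $p'$ are compatible.
\item Let $\xi<\alpha$ and let $s\in P_\xi$ extend $p\rest\xi$. If $\xi$ is even, let $c\in\lambda_\xi$ be such that $s\Vdash c\leq f_p(\xi)$. If $\xi$ is odd, let $c\supseteq f_p(\xi)$ be a finite set of requirements that $s$ forces $t_p(\xi)$ to obey. (Omit the comparison with $f_p(\xi)$ if this is undefined.) Then some $u\leq s,p$ has $f_u(\xi)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from $(*)$ and Lemma \ref{crit}.

For item 2 put $M_u=M_s\cup M_p\cup M_{p'}$. Every pair of a height and a bound in $M_u$ already occurs in $M_s$, so $M_u$ is separated. Below $\sigma$ the traces and the values of $u$ are those of $s$. From $\sigma$ on, obedience follows from $(*)$. So Lemma \ref{crit} applies.

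For item 3, extend $s$ in the even case so that it forces a particular $c\in\lambda_\xi$ to extend both values. In the odd case let $c=f_p(\xi)\cup f_{p'}(\xi)$. Put $M_u=M_s\cup M_p\cup M_{p'}$ and $f_u=f_s\cup\{(\xi,c)\}$. For item 4 put $M_u=M_s\cup M_p$ and $f_u=f_s\cup\{(\xi,c)\}\cup f_p\rest(\xi,\alpha)$. Separation and the coordinates below $\xi$ are checked as before, and the coordinate $\xi$ is covered by the hypothesis. In item 4, traces and values above $\xi$ are those of $p$.
\end{proof}

Item 2, with $p'$ empty, shows that every extension of $p\rest\sigma$ in $P_\sigma$ is compatible with $p$. So $P_\sigma$ is a complete suborder of $P_\alpha$. For a generic $G\subseteq P_\kappa$ write $G_\sigma=G\cap P_\sigma$.

\begin{lemma}\label{adds}
Let $G\subseteq P_\kappa$ be generic. For even $\xi$, $V[G]$ contains a filter on $Q_\xi$ that is generic over $V[G_\xi]$. For odd $\xi$, the set
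\[
C_\xi=\bigcup\{\dom(t_p(\xi))\mid p\in G\}
\]
is closed and unbounded in $\omega_1^V$, and for every $\delta\in\Lambda^V$ it is $(m,x_\xi)$-thin on $\mu^\xi_\delta$ for some $m$.
\end{lemma}

\begin{proof}
For even $\xi$, the values $f_p(\xi)$ with $p\in G$ form a directed subset of $Q_\xi$. By Lemma \ref{glue}(4) it meets every dense set in $V[G_\xi]$.

Let $\xi$ be odd. Adding markers $(\delta,\delta,\{(\xi,0)\})$ with $\delta$ large shows that $C_\xi$ is unbounded. If $\gamma\in\Lambda\setminus\dom(t_p(\xi))$, then Lemma \ref{glue}(4) lets us add some gap $(\beta,\gamma]$ at $\xi$. Hence $C_\xi$ is closed. Given $p$ and $\delta$, take $m$ above $|t_p(\xi)|$ and above all second coordinates in $t_p(\xi)$. Every member of $r(m,x_\xi)$ exceeds $m$, so $t_p(\xi)$ obeys the label $\langle\delta,m\rangle$, and we can add it. Once a condition in $G$ has this label, every finite subset of $C_\xi$ is $(m,x_\xi)$-thin on $\mu^\xi_\delta$, and hence so is $C_\xi$.
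\end{proof}

The next three lemmas hold however the iterands are chosen. We first use them to prove the theorem, and then prove them in the next subsection.

\begin{lemma}\label{cc}
Every $P_\alpha$ satisfies the $\aleph_2$-c.c.
\end{lemma}

\begin{lemma}\label{proper}
$P_\kappa$ is proper.
\end{lemma}

\begin{lemma}\label{exact}
If $\oeta$ is block guessing in $V$, then $P_\kappa$ forces that every member of $\code(\oeta)$ is $x_\xi$ for some odd $\xi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cons}]
By Lemma \ref{cc} and $\kappa^{<\kappa}=\kappa$, each $P_\alpha$ has at most $\kappa$ nice names for subsets of ordinals below $\kappa$. Every such $P_\kappa$-name is a $P_\alpha$-name for some $\alpha<\kappa$. So the usual bookkeeping applies. Along the iteration choose $P_\zeta$-names for reals $z_\zeta$, $\zeta<\kappa$, that list all the reals of $V[G]$.

Fix an almost disjoint sequence $\oa\in V$ of length $\omega_1$. Give $a_\beta$ the \emph{key} $(0,\beta,0)$. Give any other real $z$ the key $(1,\zeta_0,\zeta_1)$, where $\zeta_0$ is least with $d_{\oa}(z_{\zeta_0})=d_{\oa}(z)$ and $\zeta_1$ is least with $z_{\zeta_1}=z$. Let $\preceq$ compare keys lexicographically. Then W1 and W4 hold. The key of $z_\zeta$ depends only on $\langle z_{\zeta'}\mid\zeta'\leq\zeta\rangle$, so it is known from stage $\zeta$ on.

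Each name for a relation on an infinite $\lambda<\kappa$ is assigned to unboundedly many even stages. At such a stage $Q_\xi$ is this relation if it is a c.c.c.\ partial order, and the usual order of $\lambda$ otherwise. A c.c.c.\ poset of $V[G]$ on $\lambda$, together with fewer than $\kappa$ dense sets, lies in $V[G_\xi]$ for all large $\xi$. It is c.c.c.\ there because $\omega_1$ is preserved. So Lemma \ref{adds} gives $\MA_\lambda$ for all $\lambda<\kappa$. Counting names, we get $\MA+2^{\aleph_0}=\kappa$.

Each triple consisting of a name for a ladder system and ordinals $\zeta,\zeta'<\kappa$ is assigned to an odd stage $\xi>\zeta,\zeta'$ at which the name is available. We let $\omu^\xi$ be that ladder system, and let $x_\xi$ be whichever of $z_\zeta\oplus z_{\zeta'}$ and $z_{\zeta'}\oplus z_\zeta$ belongs to $K$. Then W2 follows from Lemma \ref{adds}, and W3 from Lemma \ref{exact}.
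\end{proof}

\subsection{The preservation lemmas}

\begin{proof}[Proof of Lemma \ref{cc}]
We use induction on $\alpha$. The poset $P_0$ has size $\aleph_1$. Let $p_\nu\in P_\alpha$ for $\nu<\omega_2$.

Suppose $\alpha=\xi+1$. We may assume that $\xi\in\dom(f_{p_\nu})$ for all $\nu$. If $\xi$ is odd, we may assume that $t_{p_\nu}(\xi)$ and $f_{p_\nu}(\xi)$ do not depend on $\nu$. Two of the restrictions $p_\nu\rest\xi$ are compatible, and Lemma \ref{glue}(3) applies. If $\xi$ is even, the $\aleph_2$-c.c.\ of $P_\xi$ gives a condition forcing that $p_\nu\rest\xi\in G_\xi$ for unboundedly many, hence uncountably many, $\nu$. Two of the corresponding values are compatible in $Q_\xi$, and Lemma \ref{glue}(3) applies again.

Suppose $\alpha$ is a limit. We may assume that the sets $\dom(f_{p_\nu})$ form a $\Delta$-system with root $R\subseteq\sigma<\alpha$. Let $F(\nu)$ be the set of $\nu'$ such that $\dom(f_{p_{\nu'}})\setminus R$ meets the domain of a marker of $p_\nu$. This set is countable. In a free set of size $\aleph_2$ choose $\nu\neq\nu'$ with $p_\nu\rest\sigma$ and $p_{\nu'}\rest\sigma$ compatible. Lemma \ref{glue}(2) applies, since the traces it mentions are empty.
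\end{proof}

Call a countable $N\prec H(\theta)$ \emph{suitable} if the sequence of the posets $P_\alpha$ and their iterands belongs to it. An \emph{$N$-marker} is a marker whose height is $N\cap\omega_1$, whose domain is $N\cap\kappa$, and whose bound is the order type of $N\cap\kappa$. By Lemma \ref{glue}(1), an $N$-marker can be added to any condition in $N$. So Lemma \ref{proper} follows from the next lemma.

\begin{lemma}\label{generic}
Let $N$ be suitable, let $\mk$ be an $N$-marker, and let $\alpha\in N\cap(\kappa+1)$. If $q\in P_\alpha$ and $M_q$ covers $\mk\rest\alpha$, then $q$ is $(N,P_\alpha)$-generic.
\end{lemma}

\begin{proof}
Put $\delta=N\cap\omega_1$ and use induction on $\alpha$. The hypothesis passes to extensions of $q$. So we may assume that $q\in D$, where $D\in N$ is dense open, and we must find $q'\in D\cap N$ compatible with $q$. Call a marker of $q$ \emph{low} if its height is below $\delta$. By separation, its bound is then below $\delta$ too.

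\emph{Case 1: $\alpha=0$.} The low markers have empty domains, so they belong to $N$. By elementarity some $q'\in D\cap N$ contains them. Then $M_q\cup M_{q'}$ is separated and gives a common extension.

\emph{Case 2: $\alpha=\xi+1$.} We may assume that $\xi\in\dom(f_q)$. Let $G\subseteq P_\xi$ be generic with $q\rest\xi\in G$. By induction $N[G]\cap V=N$. The set
\[
E=\{p\in D\mid\xi\in\dom(f_p),\ p\rest\xi\in G\}
\]
belongs to $N[G]$ and contains $q$.

Suppose $\xi$ is even. Since $Q_\xi$ is c.c.c., there is a countable $E_0\subseteq E$ in $N[G]$ such that each $f_p(\xi)$, $p\in E$, is compatible with some $f_{p'}(\xi)$, $p'\in E_0$. Then $E_0\subseteq N$. Choose $q'\in E_0$ with $f_{q'}(\xi)$ compatible with $f_q(\xi)$.

Suppose $\xi$ is odd. Put $t=t_q(\xi)$ and $w=f_q(\xi)$. As $\xi\in N$, we have $\delta\in\dom(t)$. Take $\beta$ from Lemma \ref{reflect}, applied in $V[G]$. The parameters $|t|$, $\beta$, $t\rest\delta$ and $w\rest\delta$ of (\ref{copy}) are in $N$, and $(t',w')=(t,w)$ satisfies (\ref{copy}). By elementarity there is $q'\in E\cap N$ such that $(t',w')=(t_{q'}(\xi),f_{q'}(\xi))$ satisfies (\ref{copy}). Its ordinals are below $\delta$, so $t\cup t'$ obeys $w\cup w'$.

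In both situations some $s\in G$ satisfies the hypothesis of Lemma \ref{glue}(3), so $q$ and $q'$ are compatible.

\emph{Case 3: $\alpha$ is a limit.} Put $\rho=\sup(N\cap\alpha)$ and choose $\sigma\in N\cap\alpha$ with $\dom(f_q)\cap\rho\subseteq\sigma$. Let $G\subseteq P_\sigma$ be generic with $q\rest\sigma\in G$. Again $N[G]\cap V=N$. Put
\[
E=\{p\in D\mid p\rest\sigma\in G\},\qquad v(p)=\dom(f_p)\setminus\sigma.
\]
Let $Z$ be the union of the domains of the low markers of $q$. Its order type is less than $\delta$. We claim that some $q'\in E\cap N$ has $v(q')\cap Z=\emptyset$.

If $v(q)=\emptyset$, elementarity gives $q'\in E\cap N$ with $v(q')=\emptyset$. Otherwise $\rho<\alpha$, so $\alpha$ has uncountable cofinality in $V[G]$. For each $\gamma\in N[G]\cap\alpha$, $q$ witnesses that some $p\in E$ has $\emptyset\neq v(p)\subseteq\alpha\setminus\gamma$. By elementarity this holds for all $\gamma<\alpha$. Hence $N[G]$ contains a sequence $\langle p_\nu\mid\nu<\omega_1^V\rangle$ in $E$ such that the sets $v(p_\nu)$ are non-empty and each lies entirely above the earlier ones. As $Z$ has order type less than $\delta$, it misses $v(p_\nu)$ for some $\nu<\delta$. Then $q'=p_\nu$ proves the claim.

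Now $v(q)\subseteq[\rho,\alpha)$, whereas $\dom(f_{q'})$ and the domains of the markers of $q'$ are included in $N\cap\alpha$. So $v(q)\cap v(q')=\emptyset$, and $t_{q'}(\xi)=\emptyset$ for $\xi\in v(q)$. For odd $\xi\in v(q')$, the ordinals of $t_q(\xi)$ are at least $\delta$ because $\xi\notin Z$, while those of $f_{q'}(\xi)$ are below $\delta$. So $q$ and $q'$ are compatible by Lemma \ref{glue}(2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{exact}]
Suppose that $p$ forces that the real $\dot x$ differs from every $\dot x_\xi$, and that the club $\dot C$ witnesses $\dot x\in\code(\oeta)$. We shall force too many points of a block into $\dot C$, by adding markers for many models.

Take a continuous $\in$-chain of suitable models of length $\omega_1$, all containing $p$ and $\dot C$. Write it as $\langle N_\gamma\mid\gamma\in E\rangle$, where $E$ is a club and $N_\gamma\cap\omega_1=\gamma$. Choose an $N_\gamma$-marker $\mk_\gamma=(\gamma,\varepsilon_\gamma,e_\gamma)$ for each $\gamma\in E$. These markers form a separated set, since $N_\gamma\in N_{\gamma'}$ for $\gamma<\gamma'$. Let $\delta$ be given by block guessing for $E$. Then $\delta$ is a limit point of $E$, so $N_\delta=\bigcup_{\gamma\in E\cap\delta}N_\gamma$.

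\medskip\noindent\emph{Step 1: preparing a condition.}
Add $\mk_\delta$ to $p$, and extend to decide an $m$ such that $\dot C$ is $(m,\dot x)$-thin on $\eta_\delta$. The set
\[
U=\{\xi\in N_\delta\cap\kappa\mid\xi\text{ is odd and }e_\delta(\xi)\leq m\}
\]
is finite. So there are a further extension $q$ and $\tau_0\in2^{<\omega}$ such that $q$ forces $\tau_0\subseteq\dot x$, and $\tau_0\not\subseteq\dot x_\xi$ for all $\xi\in U$. As $\dot x_\xi$ is a $P_\xi$-name, already $q\rest\xi$ forces $\tau_0\not\subseteq\dot x_\xi$.

We may also assume that $q$ is \emph{determined}, meaning that whenever $\xi$ is odd, $\langle\delta',m'\rangle\in f_q(\xi)$ and $\delta'>\delta$, the condition $q\rest\xi$ decides the finite set $[\mu^\xi_{\delta'}]\cap\delta$. Indeed, determined conditions are dense in $P_\alpha$, by induction on $\alpha$. Given $q\in P_\alpha$ with $\xi=\max\dom(f_q)$, extend $q\rest\xi$ to make the finitely many decisions needed at $\xi$, and then to a determined $s\in P_\xi$. Lemma \ref{glue}(2), with $p'$ empty, combines $s$ and $q$ into a determined condition.

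\medskip\noindent\emph{Step 2: choosing the blocks.}
Let $\xi_1<\dots<\xi_k$ be the odd members of $\dom(f_q)\cap N_\delta$, and put $\xi_{k+1}=\kappa$. Choose $\beta<\delta$ such that $\xi_1,\dots,\xi_k\in N_\gamma$ for all $\gamma\in E\setminus\beta$, and such that $\beta$ exceeds
\begin{itemize}
\item the bounds of the markers of $q$ of height below $\delta$;
\item the ordinals below $\delta$ of the requirements of $q$;
\item the members of the finite sets decided in Step 1.
\end{itemize}
Choose $h$ such that $2^h>k+2+|M_q|$, the number $l=h-m-1$ is at least $|\tau_0|$, and $B_n(\eta_\delta)\subseteq E\setminus\beta$ whenever $2^h\leq n<2^{h+1}$. Put
\[
J=\{\#(m,\tau)\mid\tau_0\subseteq\tau,\ |\tau|=l\}\subseteq[2^h,2^{h+1}),\qquad Y=\bigcup_{n\in J}B_n(\eta_\delta).
\]
The set $M_q\cup\{\mk_\gamma\mid\gamma\in Y\}$ is separated, because $\beta\leq\gamma\leq\varepsilon_\gamma<\delta$ for $\gamma\in Y$. Moreover, for $1\leq i\leq k$,
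\begin{equation}\label{disj}
\text{if }\langle\delta,m'\rangle\in f_q(\xi_i),\text{ then }q\rest\xi_i\Vdash r(m',\dot x_{\xi_i})\cap J=\emptyset.
\end{equation}
This is clear if $m'\neq m$. Suppose $m'=m$. Since $(\delta,e_\delta(\xi_i))\in t_q(\xi_i)$, the third clause of obedience gives $e_\delta(\xi_i)\leq m$. So $\xi_i\in U$, and (\ref{disj}) follows from the choice of $\tau_0$.

\medskip\noindent\emph{Step 3: adding the markers.}
We define sets $Y=Z_1\supseteq\dots\supseteq Z_{k+1}$ and conditions $s_i\in P_{\xi_i}$ such that
\begin{itemize}
\item $s_i\leq q\rest\xi_i$, and $M_{s_i}$ covers $\mk_\gamma\rest\xi_i$ for all $\gamma\in Z_i$;
\item $Z_i\setminus Z_{i+1}$ has at most $n!$ points in $B_n(\eta_\delta)$, for each $n\in J$.
\end{itemize}
To get $s_1$, add the markers $\mk_\gamma\rest\xi_1$, $\gamma\in Y$, to $q\rest\xi_1$. Their domains lie in $N_\delta$, so no trace at an odd member of $\dom(f_q)\cap\xi_1$ changes, and Lemma \ref{crit} applies.

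Given $s_i$ with $i\leq k$, write $\xi=\xi_i$. Let $s\leq s_i$ in $P_\xi$ decide $\mu^\xi_\delta(j)$ for all $j<(2^{h+1})!$. Obtain $Z_{i+1}$ from $Z_i$ by removing, for each $n\in J$, the points of
\[
B_n(\eta_\delta)\cap\{\mu^\xi_\delta(j)\mid j<n!\}.
\]
We claim that $s$ forces the trace
\[
t=t_q(\xi)\cup\{(\gamma,e_\gamma(\xi))\mid\gamma\in Z_{i+1}\}
\]
to obey $f_q(\xi)$. The requirements in $f_q(\xi)\rest\delta$ are obeyed by $(*)$. The others have all their ordinals at least $\delta$, so only thinness is in question. For a label at $\delta'>\delta$, the set $Y$ misses $[\mu^\xi_{\delta'}]$ by the choice of $\beta$.

It remains to consider a label $\langle\delta,m'\rangle$ and a number $n'\in r(m',x_\xi)$. We may assume that $Z_{i+1}$ meets $B_{n'}(\mu^\xi_\delta)$. Any point of the intersection lies in $B_n(\eta_\delta)$ for some $n\in J$. By (\ref{disj}), $n\neq n'$. If $n>n'$, then $(n'+1)!\leq n!$ and the point would have been removed. So $n<n'$. Thus the intersection lies among the first $n'!$ points of $\eta_\delta$. Also $|t_q(\xi)|\leq|M_q|<2^h\leq n'!$. Hence $\dom(t)$ has at most $2\cdot n'!$ points in $B_{n'}(\mu^\xi_\delta)$, and the claim is proved.

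Let $s_{i+1}$ have the function $f_s\cup f_q\rest[\xi,\xi_{i+1})$ and the markers
\[
M_s\cup M_{q\rest\xi_{i+1}}\cup\{\mk_\gamma\rest\xi_{i+1}\mid\gamma\in Z_{i+1}\}.
\]
The set $M_s$ covers the restrictions to $\xi$ of all these markers. So they are separated, and the traces below $\xi$ are those of $s$. At $\xi$ the trace is $t$. The odd members of $\dom(f_q)\cap(\xi,\xi_{i+1})$ lie outside $N_\delta$, so there the traces are those of $q$. By Lemma \ref{crit}, $s_{i+1}$ is a condition extending $s$ and $q\rest\xi_{i+1}$.

\medskip\noindent\emph{Step 4: the contradiction.}
By Lemma \ref{generic}, $s_{k+1}$ is $(N_\gamma,P_\kappa)$-generic for every $\gamma\in Z_{k+1}$, so it forces $Z_{k+1}\subseteq\dot C$. For every $n\in J$,
\[
|Z_{k+1}\cap B_n(\eta_\delta)|\geq(n-k)\cdot n!>2\cdot n!.
\]
But $s_{k+1}$ extends $q$, which forces that $\#(m,\dot x\rest l)\in J$ and that $\dot C$ is $(m,\dot x)$-thin on $\eta_\delta$. This is a contradiction.
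\end{proof}

\section{The definable well-orderings}

\subsection{Over an arbitrary ground model}

We prove Theorem \ref{main}. First add a block guessing $\oeta$ by Lemma \ref{cohen}. This preserves $\kappa^{<\kappa}=\kappa$. Then apply Theorem \ref{cons}. The two-step iteration is proper and $\aleph_2$-c.c., and has a dense subset of size $\kappa$. Work in the extension, where $\MA+2^{\aleph_0}=\kappa$ and $W(\oeta,\preceq)$ hold.

By Lemma \ref{faithful}, $y\prec z$ is equivalent to the following.
\begin{quote}
There is a ladder system $\omu$ such that for every club $C$ there is $\delta\in\Lambda$ such that, for every $m$, $C$ is not $(m,z\oplus y)$-thin on $\mu_\delta$.
\end{quote}
This is $\Sigma^{2[\aleph_1]}_2$, and so $\Sigma^2_1$ by Theorem \ref{sol}. A $\Sigma^2_1$ linear ordering of the reals is $\Delta^2_1$.

For item 3, take $\oa$ from W4. Let $\psi(b,b',\oeta,\oa)$ say that $b\neq b'$ and that there are reals $y,z$ outside the range of $\oa$ with
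\[
d_{\oa}(y)=b,\qquad d_{\oa}(z)=b',\qquad y\oplus z\in\code(\oeta).
\]
Membership in $\code(\oeta)$ is $\Sigma_1$ in $\oeta$, so $\psi$ is $\Sigma_1$. Every member of $H(\aleph_2)$ is $d_{\oa}(y)$ for some $y$ outside the range of $\oa$, since finite changes of $y$ are allowed. By W4, $\psi$ defines a strict well-ordering $\lhd$ of $H(\aleph_2)$. Being linear, it is $\Delta_1$ in the parameter $(\oeta,\oa)$.

To remove the parameter, consider the pairs consisting of a ladder system $\omu$ and a one-to-one sequence of reals $\overline c=\langle c_\beta\mid\beta<\omega_1\rangle$ such that
\begin{enumerate}
\item $\omu$ is faithful;
\item whenever $z\oplus c_\beta\in\code(\omu)$, there is $\beta'\leq\beta$ with $z=c_{\beta'}$.
\end{enumerate}
Both conditions are $\Pi_1$, and $\{\omega_1\}$ is $\Sigma_2$ over $H(\aleph_2)$. So the class of these pairs is $\Sigma_2$ without parameters. It contains $(\oeta,\oa)$. For any pair in it, $\code(\omu)=K$ by Lemma \ref{faithful}, and then $c_\beta=a_\beta$ by induction on $\beta$. Thus $b\lhd b'$ iff $\psi(b,b',\omu,\overline c)$ holds for some pair in the class. This is a parameter-free $\Sigma_2$ definition, and by linearity $\lhd$ is $\Delta_2$. \qed

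\subsection{Over $L$}

We prove Theorem \ref{thmL}. In $L$, for $\delta\in\Lambda$, let $\hat\delta$ be least such that $L_{\hat\delta}$ contains a map of $\omega$ onto $\delta$. Let $\eta_\delta$ be the $<_L$-least ladder with the following property: for every cofinal $X\subseteq\delta$ in $L_{\hat\delta}$ there are infinitely many $h$ such that $X$ includes all blocks with indices in $[2^h,2^{h+1})$. Such ladders exist because $L_{\hat\delta}$ is countable.

This system is block guessing. Given a club $C$, take a countable $N\prec L_{\omega_2}$ with $C\in N$, let $L_\gamma$ be its collapse, and put $\delta=N\cap\omega_1$. Since $\delta$ is uncountable in $L_\gamma$, we have $\gamma<\hat\delta$. So the cofinal set $C\cap\delta$ belongs to $L_{\hat\delta}$.

Force over $L$ with the poset of Theorem \ref{cons} for this $\oeta$. Since $y\preceq z$ iff $y\oplus z\in\code(\oeta)$, it suffices to show that $\code(\oeta)$ is $\Sigma^1_3$ in the extension. This is a standard use of almost disjoint coding (compare \cite{CF}).

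Let $a_\beta$ be the set of integer codes of the finite initial segments of the $\beta$th real of $L$. The maps $\beta\mapsto a_\beta$ and $\delta\mapsto\eta_\delta$ are computed correctly in sufficiently closed countable levels of $L$, and $\omega_1=\omega_1^L$. So both are $\Sigma_1$ over $H(\aleph_1)$ without parameters. For a real $z$ put $y_\beta=\{n\mid z\cap a_{\omega\cdot\beta+n}\text{ is infinite}\}$. Let $\Theta(z,x)$ say:
\begin{enumerate}
\item each $y_\beta$ codes a well-ordering of a subset of $\omega$, say of type $\gamma_\beta$;
\item $\langle\gamma_\beta\mid\beta<\omega_1\rangle$ is strictly increasing and continuous;
\item for each $\delta\in\Lambda$ there is an $m$ such that $\{\gamma_\beta\mid\beta<\delta\}$ is $(m,x)$-thin on $\eta_\delta$.
\end{enumerate}
A failure of $\Theta$ is witnessed by countable initial segments of $\oa$ and $\oeta$, together with descending sequences or isomorphisms onto ordinals. So $\Theta$ is $\Pi_1$ over $H(\aleph_1)$, that is, $\Pi^1_2$. By $\MA_{\aleph_1}$, the enumeration of any club arises in this way from some $z$. As $\gamma_\beta\geq\beta$, it follows that $x\in\code(\oeta)$ iff $\exists z\,\Theta(z,x)$. \qed

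\section{Why c.c.c.\ forcing is not enough}

We prove Theorem \ref{noccc}. Formulas are interpreted in $H(\aleph_2)$. We use three known facts.
\begin{description}
\item[F1] Under $\MA_{\aleph_1}$ products of c.c.c.\ posets are c.c.c., so a c.c.c.\ poset remains c.c.c.\ in every c.c.c.\ extension.
\item[F2] Under $\MA_{\aleph_1}$, $\Sigma_1$ statements with parameters in $H(\aleph_2)$ are absolute to c.c.c.\ extensions \cite{Bag}. Hence true $\Sigma_2$ statements remain true in them.
\item[F3] A c.c.c.\ extension of $V$ is a c.c.c.\ extension of every intermediate generic extension of $V$.
\end{description}
The next lemma adapts the isomorphism-of-names argument that goes back to Kunen's analysis of the Cohen model.

\begin{lemma}\label{descend}
Suppose that in a large c.c.c.\ extension $V[G]$ the $\Sigma_2$ formula $\varphi(y,z,a)$, where $a:\omega_1\to2$, defines a strict well-ordering of the reals. Then some c.c.c.\ extension $V^*$ of $V[G]$ contains a sequence of reals $\langle y_n\mid n<\omega\rangle$ such that $\varphi(y_{n+1},y_n,a)$ holds for all $n$, in $V^*$ and in all its c.c.c.\ extensions.
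\end{lemma}

\begin{proof}
Let $G$ be generic for a complete c.c.c.\ Boolean algebra $B$, which we may assume forces the hypothesis. In $V$ put $\chi=2^{\aleph_1}$. For $i<(2^\chi)^+$ let $\dot x_i$ name the $i$th real of the well-ordering. Regard $\dot x_i$ and $\dot a$ as maps from $\omega$ and $\omega_1$ into $B$.

Choose $N_i\prec H(\theta)$ of size $\chi$, closed under $\omega_1$-sequences, with $B,\dot a,\dot x_i\in N_i$. By the c.c.c., $B_i=B\cap N_i$ is a complete subalgebra of $B$, and $\dot a,\dot x_i$ are $B_i$-names. Also $B_i$ forces $\MA_{\aleph_1}$. Indeed, a $B_i$-name for a poset on $\omega_1$ with $\aleph_1$ dense sets may be taken in $N_i$. By elementarity $N_i$ contains a $B$-name for a subset of $\omega_1$ that is either an uncountable antichain or a filter meeting these sets, and this is a $B_i$-name.

The structures $(B_i,\dot a,\dot x_i)$ have at most $2^\chi$ isomorphism types. So for some $i<j$ there is an isomorphism $\pi:B_i\to B_j$ that takes $\dot a$ to $\dot a$ and $\dot x_i$ to $\dot x_j$.

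Starting from $G_0=G$, we add filters $G_n\subseteq B$, each generic over $V$, by a finite support iteration of length $\omega$. Given $G_n$, the filter $H_n=\pi[G_n\cap B_i]$ is $B_j$-generic over $V$. The quotient $B/H_n$ is c.c.c.\ in $V[H_n]$, which satisfies $\MA_{\aleph_1}$. By F1 and F3 it is c.c.c.\ in the current model. Forcing with it gives $G_{n+1}\supseteq H_n$. Let $V^*$ be the final model.

Every $G_n$ interprets $\dot a$ as $a$. Put $y_n=\dot x_j^{G_n}$. Then $y_{n+1}=\dot x_i^{G_n}$, so $\varphi(y_{n+1},y_n,a)$ holds in $V[G_n]$. This model satisfies $\MA_{\aleph_1}$, so F2 and F3 finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noccc}]
For item 1, code the parameters by some $a:\omega_1\to2$ and apply Lemma \ref{descend} to the $\Sigma_1$ definition $\varphi$. The existence of an infinite $\varphi$-descending sequence of reals is a $\Sigma_1$ statement about $a$. It holds in $V^*$, and so by F2 it holds in $V[G]$. This is a contradiction.

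For item 2, list the $\Sigma_2$ sentences as $\vartheta_n$, $n<\omega$, and iterate with finite support. At step $n$, if some c.c.c.\ poset forces $\MA_{\aleph_1}+\vartheta_n$, force with one; otherwise do nothing. Let $V'$ be the resulting model. If $\MA_{\aleph_1}+\vartheta_n$ holds in some c.c.c.\ extension of $V'$, then it was forced at step $n$. By F2, $\vartheta_n$ then holds in every c.c.c.\ extension of $V'$.

Now suppose that a parameter-free $\Sigma_2$ formula $\varphi$ defines a strict well-ordering of the reals in a large c.c.c.\ extension $V'[G]$. Let $\vartheta$ be the $\Sigma_2$ sentence asserting that there is an infinite $\varphi$-descending sequence of reals. Apply Lemma \ref{descend} over $V'$, and then force $\MA_{\aleph_1}$ with a c.c.c.\ poset. This gives a c.c.c.\ extension of $V'$ satisfying $\MA_{\aleph_1}+\vartheta$. Hence $\vartheta$ holds in $V'[G]$, a contradiction.
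\end{proof}

\end{document}
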